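\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\Pr{\operatorname{\mathbb P{}}}
\newcommand\pto{\overset{\mathrm p}{\to}}
\newcommand\tc{t_{\mathrm c}}
\newcommand\Op{O_{\mathrm p}}
\newcommand\op{o_{\mathrm p}}
\newcommand\dd{\,\mathrm d}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cI{\mathcal I}
\newcommand\cN{\mathcal N}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cZ{\mathcal Z}
\newcommand\be{\mathbf e}
\newcommand\bx{\mathbf x}

\begin{document}
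\title{Counting components of every sublinear size in bounded-size Achlioptas processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang and Riordan recently found the number of components of each size $k=o(\sqrt n)$ in the near-critical Bohman--Frieze process, after discarding an unlikely event. We determine the expected number of components of size $k$, up to a factor $1+o(1)$, for every $k=o(n)$ and every bounded-size Achlioptas rule, with nothing discarded. The formula holds at all times after a threshold lying strictly below the critical time. For the Bohman--Frieze process the threshold is zero, and an example shows that in general it cannot be removed. We deduce the exact range in which the differential equation approximation is accurate near criticality, the limit law of the largest non-giant component everywhere outside the critical window, and a local limit theorem for the barely supercritical giant. The proof rests on an expansion over backward exploration clusters, which converges at all times.
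\end{abstract}

\section{Introduction}
An Achlioptas process builds a graph by choosing each new edge from a short random list. Fix integers $d,K\ge1$, and let $G_0$ be the empty graph on $[n]$. Each step makes an \emph{offer} of $d$ independent uniformly random ordered pairs of distinct vertices, and one of these pairs is added as an edge. Repeated edges are allowed, and $G_m$ denotes the graph after $m$ steps. A component with more than $K$ vertices is \emph{large}, as are its vertices. The \emph{class} of a vertex is `large' or else the size of its component. A \emph{bounded-size rule} with cut-off $K$ selects the pair as a function of the $2d$ classes. The Bohman--Frieze process~\cite{BF}, which takes the first of two pairs exactly when both its vertices are isolated, has $d=2$ and $K=1$.

\begin{definition}[Notation]
We write $N_k$ for the number of vertices of $G_m$ in components of size $k$, and $L_j$ for the size of its $j$th largest component. Throughout, $t=m/n$. The symbols $\pto$, $\Op$, $\op$ and `whp' have their usual meanings as $n\to\infty$. Positive constants $c,C$ may depend on the rule and on a compact set of times, and may change from line to line.
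\end{definition}

By results of Spencer and Wormald~\cite{SW} and of Riordan and Warnke~\cite{RW12}, there are continuous functions $\rho_k$ and $\rho=1-\sum_k\rho_k$ such that, for fixed $k$ and bounded $t$,
\begin{equation}\label{lln}
 N_k/n-\rho_k(t)\pto0,\qquad L_1/n-\rho(t)\pto0,\qquad L_2/n\pto0.
\end{equation}
Here $\rho(t)>0$ exactly when $t$ exceeds a critical time $\tc$. We write $\eps=t-\tc$. Near $\tc$ the limit functions are well understood.

\begin{theorem}[Theorems 2.5 and 2.9, \cite{RW17}]\label{RW}
There are functions $\gamma,\delta,\bar\rho$, analytic near $\tc$, such that for $t$ near $\tc$ we have $\rho_k(t)=(1+O(1/k))\gamma(t)k^{-3/2}e^{-\delta(t)k}$, and $\rho(t)=\bar\rho(t)$ if $t\ge\tc$. Moreover $\delta(\tc)=\delta'(\tc)=0$, while $\gamma(\tc)$, $\delta''(\tc)$ and $\xi=\bar\rho'(\tc)$ are positive.
\end{theorem}

How far does the approximation $N_k\approx n\rho_k(t)$ persist when $k$ grows with $n$? For the Bohman--Frieze process with $t$ near $\tc$, Kang and Riordan~\cite[Theorem 2]{KR} showed that if $k=o(\sqrt n)$, then $N_k$ agrees whp with a random variable of mean $(1+o(1))n\rho_k(t)$. They also proved a law of large numbers for the number of components in any range of such sizes.

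Our main result gives the mean of $N_k$ itself for all sublinear $k$. Let $\mathcal B$ be the area under a standard Brownian excursion, and set
\[
 \Xi(y)=e^{-y^2/24}\E e^{y\mathcal B}.
\]
Thus $\Xi(0)=1$; we shall see that $\Xi(y)=\Theta(1+y^2)$ for $y\ge0$.

\begin{theorem}\label{main}
For every bounded-size rule there is a $t_*\in[0,\tc)$, with $t_*=0$ if $K=1$, for which the following holds. There are analytic functions $\gamma>0$ and $\delta\ge0$ on $(t_*,\infty)$, and a function $\Phi(x,t)=O(x^2)$ analytic near $\{0\}\times(t_*,\infty)$, such that for $t$ in any compact set $\cI\subset(t_*,\infty)$:
\begin{enumerate}
\item[(i)] $\rho_k(t)\sim\gamma(t)k^{-3/2}e^{-\delta(t)k}$ uniformly as $k\to\infty$, and $\delta$ vanishes only at $\tc$.
\item[(ii)] If $1\le k=o(n)$, then with $\beta=1/(\sqrt{2\pi}\gamma)$,
\begin{equation}\label{formula}
 \E N_k\sim n\rho_k(t)\;\Xi\bigl(\beta(t)k^{3/2}/n\bigr)\;e^{n\Phi(k/n,t)}.
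\end{equation}
For large $n$, the two sides are within a factor $2$ for all $k\le cn$.
\item[(iii)] Near $(0,\tc)$ there is an analytic function $J$, with $J(0,\tc)=\delta''(\tc)/(2\xi^2)$, such that
\begin{equation}\label{factor}
 x\delta(t)-\Phi(x,t)=x\bigl(x-\bar\rho(t)\bigr)^2J(x,t).
\end{equation}
\item[(iv)] If $k_1(n)\le k_2(n)$ are any integers such that $\lambda=\sum_{k_1\le k<k_2}n\rho_k(t)/k\to\infty$, then $\lambda^{-1}\sum_{k_1\le k<k_2}N_k/k\pto1$.
\end{enumerate}
\end{theorem}

By \eqref{factor}, $\Phi(x,t)=O(|\eps|x^2+x^3)$. Hence
\[
 \E N_k\sim n\rho_k(t)\quad\text{whenever}\quad k=o(n^{2/3})\ \text{ and }\ |\eps|k^2=o(n),
\]
which includes all $k=o(\sqrt n)$. Neither $o$ can be replaced by $O$. Indeed, if $\eps=O(1/n)$ and $k\sim yn^{2/3}$, then the ratio of the two sides tends to $\Xi(\beta y^{3/2})e^{-J(0,\tc)y^3}$, which exceeds $1$ for small $y>0$. If $k=o(n^{2/3})$, $\eps\to0$ and $\eps k^2/n\to y$, then it tends to $e^{2\xi J(0,\tc)y}$.

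The same method yields joint moments, and with them the laws of the largest components. Put $\lambda_k=\sum_{j\ge k}n\rho_j(t)/j$.

\begin{theorem}[Largest small components]\label{small}
Let $t\in\cI$, with $\cI$ as above, and suppose that $|\eps|^3n\to\infty$. Let $L_j^*=L_j$ if $\eps<0$ and $L_j^*=L_{j+1}$ if $\eps>0$. For fixed $j$, uniformly in $k$,
\[
 \Pr(L_j^*<k)=\Pr\bigl(\mathrm{Po}(\lambda_k)<j\bigr)+o(1).
\]
If also $\eps\to0$, then for every real $x$,
\[
 \Pr\Bigl(\delta(t)L_1^*\le\log(|\eps|^3n)-\tfrac52\log\log(|\eps|^3n)+c(t)+x\Bigr)\to e^{-e^{-x}},
\]
where $c(t)=\log\bigl(\gamma\delta^{5/2}|\eps|^{-3}/(1-e^{-\delta})\bigr)$.
\end{theorem}

The last statement needs $\eps\to0$, since for fixed $\eps$ rounding $k$ to an integer changes $\lambda_k$ by a constant factor.

\begin{theorem}[The giant component]\label{giant}
There is an $\eps_1>0$ such that if $0<\eps\le\eps_1$ and $\eps^3n\to\infty$, then $L_1=\rho(t)n+\Op(\sqrt{n/\eps})$. If also $\eps\to0$, and $V=\xi n/(\delta''(\tc)\eps)$, then for integers $k=\rho(t)n+O(\sqrt V)$,
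\[
 \Pr(L_1=k)\sim(2\pi V)^{-1/2}\exp\bigl(-(k-\rho(t)n)^2/(2V)\bigr).
\]
\end{theorem}

One might hope that $t_*=0$ for every rule. This is false.

\begin{proposition}\label{counter}
There is a rule with $d=2$ and $K=9$ such that, for all sufficiently small $t>0$, there is no $\delta$ with $\rho_k(t)=\Theta(k^{-3/2}e^{-\delta k})$.
\end{proposition}

\subsection{Relationship to earlier results}
The closest work is~\cite{KR}. Besides the result quoted above, it proves the Gumbel law for the Bohman--Frieze process when $|\eps|n^{1/4}(\log n)^{-1/2}\to\infty$ below $\tc$, and when $\eps^6n\to\infty$ above $\tc$. In the latter range it bounds the fluctuations of $L_1$ by $\Op(\eps^{-1/2}n^{3/4})$. Its authors name general rules, sizes up to $o(n^{2/3})$ and the condition $|\eps|^3n\to\infty$ as the natural goals, and identify the $n^{-1/2}$ fluctuations of the class densities as the obstacle. In \eqref{formula} the effect of these fluctuations is part of $\Phi$.

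For general rules near $\tc$, Riordan and Warnke~\cite{RW17} estimated $N_k$ for $k$ up to a small power of $n$, located the subcritical $L_1$ to within $\Op(\eps^{-2})$, and found the supercritical $L_1$ to first order. Bhamidi, Budhiraja and Wang~\cite{BBW} described the critical window. For the Erd\H os--R\'enyi process, results like ours rest on the enumeration of connected graphs~\cite{BCM}; see Bollob\'as~\cite{Bol}, {\L}uczak~\cite{Luc}, Pittel~\cite{Pit}, Pittel and Wormald~\cite{PW} and Janson and Spencer~\cite{JS}.

Several ingredients of the proof are borrowed. Holding back edges between vertices that are already large is a simple form of the two-round exposure of~\cite{RW17}. Describing large components by immigration, attachment and merging follows~\cite{BBW}, and generating function equations for these processes appear in~\cite{KPS,RW17}. Backward exploration is standard for mean-field particle systems~\cite{GM}, and we organize it as a Mayer-type cluster expansion. Section~\ref{ss_join} uses the breadth-first walk of Aldous~\cite{Ald} and the connection with excursion area found by Spencer~\cite{Spe}. Tilted walks were used to count connected graphs by van der Hofstad and Spencer~\cite{HS}; see also~\cite{BSW} for weighted vertices.

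\begin{remark}
We do not determine the constant factor in \eqref{formula} when $k$ is linear in $n$, or the behaviour for $t\le t_*$. Nor do we treat the more general $\ell$-vertex rules of~\cite{RW17}. The only results about Achlioptas processes that we import are \eqref{lln}, Theorem~\ref{RW} and the routine estimate \eqref{conc} below.
\end{remark}

\subsection{The basic method}
Give the $m$ steps independent uniform times in $[0,t]$, and perform them in that order. Call a vertex \emph{old} if it is large at time $t/2$. Call a step \emph{special} if it occurs after time $t/2$ and its offer contains only old vertices. Let $U$ be the number of old vertices and $M$ the number of special steps.

A special step changes no class, so deleting it affects no other decision. Given the other steps, the special edges are therefore $M$ independent uniform pairs of old vertices. Let $H$ be the graph formed by the other edges, and call its large components \emph{blobs}. A blob with $s$ vertices, $w$ of them old, has \emph{type} $A=(s,w)$; we also use $A$ for the blob itself.

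A large component of $G_m$ is a set of blobs joined up by special edges. In Section~\ref{s_reg} we show that the relevant blobs have exponential tails to spare. In Section~\ref{s_blob} we find the generating function for sets of blobs to within a factor $1+o(1)$. In Section~\ref{s_comp} we add the special edges and extract coefficients.

\subsection{A continuous-time model}
In the \emph{Poisson version} of the process, steps arrive at rate $n$ on $[0,t]$. We recover the original by conditioning on an event of probability $\Theta(n^{-1/2})$. In both versions, the differential equation method~\cite{SW,Wor} gives, for fixed $k$ and $\kappa>0$,
\begin{equation}\label{conc}
 \Pr\bigl(|N_k/n-\rho_k(\tau)|>\kappa\text{ at some time }\tau\le t\bigr)\le Ce^{-cn}.
\end{equation}
Let $\rho_>=1-\sum_{k\le K}\rho_k$. Then $U/n$ and $M/n$ are concentrated in the same sense around $\mu_1=\rho_>(t/2)$ and $\mu_2=t\mu_1^{2d}/2$. Put $q=t\mu_1^{2d-2}$.

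In the limit, the following events occur at time $\tau$. Two small components form a large one of size $s\le2K$ at rate $n\sigma_s$. A given large vertex is joined to a component of size $j\le K$ at rate $\alpha_j$. Two given large vertices are joined at rate $a/n$. Two given old vertices are joined by special steps at rate $\bar a/n$, where $\bar a=0$ up to time $t/2$ and $\bar a=2q/t\le a$ afterwards. The functions $\sigma_s,\alpha_j,a$ are polynomials in $\rho_1,\dots,\rho_K$. If all $d$ offered pairs have the same classes, the rule must take one of them. Hence these functions, and all the $\rho_k$, are positive for $\tau>0$.

Up to time $t/2$ we give each blob $w=s$. Let $\be=(1,1)$ up to time $t/2$ and $\be=(1,0)$ afterwards, and let $\langle A,A'\rangle=ass'-\bar aww'$. By the same method, the number of blobs of type $A=(s,w)$ is $nb_A+\op(n)$, where $b_A(0)=0$ and
\begin{multline}\label{beq}
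 \dot b_A=\sigma_s1_{\{A=s\be\}}+\sum_j\alpha_j\bigl((s-j)b_{A-j\be}-sb_A\bigr)\\
 +\frac12\sum_{A'+A''=A}\langle A',A''\rangle b_{A'}b_{A''}-\langle A,(\rho_>,\mu_1)\rangle b_A.
\end{multline}
We have $b_{s,w}(t)>0$ whenever $s\ge w>K$. If $\bar a$ is replaced by $0$, then $\sum_wb_{k,w}=\rho_k/k$ for $k>K$. Set
\[
 B(\zeta,\eta)=\sum_Ab_A(t)e^{s\zeta+w\eta};
\]
subscripts on $B$ denote partial derivatives.

\section{Regular times}\label{s_reg}

\subsection{Characteristics}
Given $z,h\in\mathbb R$, solve
\begin{equation}\label{char}
 \dot\zeta=-\sum_j\alpha_j(e^{j\zeta}-1)-a(u-\rho_>),\qquad
 \dot u=\sum_ss\sigma_se^{s\zeta}+f_1u,
\end{equation}
where $f_1=\sum_jj\alpha_je^{j\zeta}$, starting from $(\zeta,u)=(z,0)$ and letting $\zeta$ jump by $-h$ at time $t/2$. Since $u\ge0$, we have $\dot\zeta\le C$, so solutions exist for all time. Put $p(\tau)=u(\min\{\tau,t/2\})$. Put $\eta=0$ up to time $t/2$, and $\eta=h+\bar a(\tau-t/2)(p-\mu_1)$ afterwards. The choice $z=h=0$ gives $\zeta=\eta=0$ and $u=\rho_>$.

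\begin{lemma}\label{mass}
Let $\hat b_A=b_Ae^{s\zeta+w\eta}$. On $[0,t]$ we have $\sum_As\hat b_A\le u$ and $\sum_Aw\hat b_A\le p$, with equality if $\sum_As^3\hat b_A$ is bounded on $[0,t]$. This remains true if, in all the equations, $\sigma_s,\alpha_j,a$ are increased by a constant, or $\bar a$ is replaced by $0$.
\end{lemma}
\begin{proof}
The function $\hat b_A$ is continuous at $t/2$, where $w=s$. Substitution shows that it solves \eqref{beq} with $\sigma_s$, $\alpha_j$ and $(\rho_>,\mu_1)$ replaced by $\sigma_se^{s\zeta}$, $\alpha_je^{j\zeta}$ and $(u,p)$. Let $\Delta=(\Delta_1,\Delta_2)=\sum_{s\le N}\hat b_AA-(u,p)$. Order vectors $(s,w)$ by the coordinates $s-w$ and $w$; in these coordinates the form $\langle\cdot,\cdot\rangle$ has non-negative coefficients. Summing the equations gives
\[
 \dot\Delta\le f_1\Delta_1\be+\sum_{s\le N}\hat b_A\langle A,\Delta\rangle A.
\]
This linear inequality has non-negative coefficients and $\Delta(0)=0$, so $\Delta\le0$. Under the moment condition it becomes an equation as $N\to\infty$, whose only solution is $0$.
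\end{proof}

When $h=0$, the pair $(\zeta,u)$ does not depend on $t$, and Lemma~\ref{mass} with $\bar a=0$ gives
\begin{equation}\label{full}
 \sum_{k>K}\rho_k(\tau)e^{k\zeta(\tau)}\le u(\tau)\qquad\text{for all }z\text{ and }\tau.
\end{equation}
Write a prime for $\partial/\partial z$ at $h=0$. Then $(\zeta',u')$ starts at $(1,0)$ and satisfies
\begin{equation}\label{var}
 \dot\zeta'=-f_1\zeta'-au',\qquad\dot u'=f_2\zeta'+f_1u',
\end{equation}
where $f_2=\sum_ss^2\sigma_se^{s\zeta}+u\sum_jj^2\alpha_je^{j\zeta}$. So $u'>0$ at all positive times up to and including the first zero of $\zeta'$, and $\zeta'$ changes sign at that zero.

\begin{definition}
A time $t$ is \emph{regular} if $\zeta'(\tau)=0$ for some $z$ and some $\tau\le t$.
\end{definition}

As $z\to-\infty$ we have $\zeta'\to1$ uniformly on $[0,t]$. So for regular $t$ there is a least such $z$, say $z_*$. For $z=z_*$ the first zero of $\zeta'$ is $t$ itself, since an earlier change of sign would persist for smaller $z$. Let $(\zeta_*,\eta_*)$ be the value of $(\zeta(t),\eta(t))$ at $(z,h)=(z_*,0)$.

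\subsection{The singular point}
\begin{lemma}\label{sing}
Let $t$ be regular. There is a $\kappa>0$ such that $B(\zeta_*+4\kappa,\eta_*)\le C$. This bound persists, with the same $\zeta_*,\eta_*$, if $t$ is changed slightly and $\sigma_s,\alpha_j,a$ are increased by a small enough constant. At $(\zeta_*,\eta_*)$ we have
\begin{equation}\label{crit}
 \eta_*=q(B_\eta-\mu_1)\quad\text{and}\quad qB_{\eta\eta}=1.
\end{equation}
Finally, some time smaller than $t$ is regular.
\end{lemma}
\begin{proof}
Consider the map $(z,h)\mapsto(\zeta(t),\eta(t))$ at $(z_*,0)$. Its $z$-derivative is $(0,qu'(t/2))\ne0$. The pair $(\partial_h\zeta,\partial_hu)$ solves \eqref{var} on $[t/2,t]$, starting from $(-1,0)$. The system has trace zero, so its Wronskian is constant, which gives $-u'(t)\,\partial_h\zeta(t)=u'(t/2)>0$. The map is thus a local diffeomorphism, and some $(z,h)$ is sent to a point exceeding $(\zeta_*,\eta_*)$ in both coordinates. This property survives small perturbations, so Lemma~\ref{mass} gives the first two claims.

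Now take $h=0$. For very negative $z$ we have $\hat b_A\le e^{(z+C)s}$, so equality holds in Lemma~\ref{mass}, and
\[
 \eta(t)=q\bigl(B_\eta(\zeta(t),\eta(t))-\mu_1\bigr).
\]
Both $\zeta(t)$ and $\eta(t)$ increase with $z\le z_*$, so they stay in the region where $B$ is analytic. By analytic continuation in $z$, the identity holds near $z_*$. There $\zeta'(t)=0<\eta'(t)$, so differentiating once gives \eqref{crit}. Differentiating again gives $B_{\zeta\eta}\zeta''(t)+B_{\eta\eta\eta}\eta'(t)^2=0$. Hence $\zeta'(t)<0$ for $z$ slightly above $z_*$, and then $\zeta'$ has a zero before $t$.
\end{proof}

\begin{lemma}\label{regular}
The regular times form an interval $(t_*,\infty)$ with $t_*<\tc$. If $K=1$, then $t_*=0$.
\end{lemma}
\begin{proof}
By \eqref{full} and Theorem~\ref{RW}, $\zeta(\tc)\le0$ for every $z$, with equality at $z=0$. So $\tc$ is regular, and the first statement follows from Lemma~\ref{sing}.

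Let $K=1$, fix $t>0$, and let $z$ be large. Recall that $\zeta\le z+C$ and that $u$ increases with time. If $u(t/2)\le e^{z/2}$, then \eqref{char} gives $\zeta\ge z-C$ on $[0,e^{-z}]$. As $\sigma_2(0)=1$, this forces $u(t/2)\ge ce^z$, a contradiction. So $u\ge e^{z/2}$ on $[t/2,t]$, and $\zeta(t)\le z+C-ce^{z/2}<0$. Since $\zeta(t)=0$ when $z=0$, the derivative $\zeta'(t)$ is not always positive, and $t$ is regular.
\end{proof}

\subsection{A counterexample}
\begin{proof}[Proof of Proposition~\ref{counter}]
Rank pairs consisting of an isolated vertex and a large vertex highest, pairs of isolated vertices next, and all others last. Take the pair of higher rank, or the first pair in a tie. A pair of the last rank can be taken only if the other pair is not isolated, which has probability $O(\tau)$ at a small time $\tau$. By induction, $\rho_j=O(\tau^{3j/2-2})$ for $j\le9$. Hence $\sigma_s=O(\tau^{3s/2-3})$, and $\alpha_j=O(\tau^{3j/2-1})$ for $j\ge2$, while $\alpha_1=4+O(\tau)$.

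Take $h=0$ and $y=e^{-\zeta}$. The following estimates are uniform in $z$. From $\dot y\ge\alpha_1-Cy$ we get $y\ge4\tau(1-C\tau)$. Therefore $f_1\le1/\tau+C$ and, as $s\ge10$, $\sigma_se^{s\zeta}=O(\tau^2)$. Integrating the equation for $u/\tau$ gives $u=O(\tau^3)$, so $f_2=O(\tau^2)$. By \eqref{var}, $\chi=u'/\zeta'$ satisfies $\dot\chi=f_2+2f_1\chi+a\chi^2$. Integrating the equation for $\chi/\tau^2$ gives $\chi=O(\tau^3)$ on an interval $[0,t]$ independent of $z$. So $\zeta'>0$ on this interval.

Comparing $z$ with $z+1$ shows that equality holds in \eqref{full}. Differentiating, $\sum_{k>K}k\rho_k(t)e^{k\zeta(t)}=\chi(t)\le C$. Thus $\zeta(t)$ increases to a finite limit $\zeta_\infty$ as $z\to\infty$, and $\sum_kk\rho_k(t)e^{k\zeta_\infty}<\infty$.

Let $P_i=\sum_{k>K}k^{i-1}\rho_ke^{k\zeta}=\sum_As^i\hat b_A$, with $\bar a=0$. In the equations for $\hat b$, merging now only increases $P_i$, so $\dot P_i\ge\sigma_{10}e^{10\zeta}+i\alpha_1e^\zeta P_i$. The estimates above give $\dot y\le C+Cy$, so $e^\zeta\ge c/\tau$ on $[e^{-z},t]$. Also $\sigma_{10}\ge c\tau^C$, since $\sigma_{10}$ is analytic and positive for $\tau>0$. For large $i$ it follows that
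\[
 P_i(t)\ge c\int_{e^{-z}}^t\tau^C(t/\tau)^{ci}\dd\tau\to\infty\qquad\text{as }z\to\infty.
\]
Hence $\zeta_\infty$ is the abscissa of convergence of $\sum_k\rho_k(t)e^{k\zeta}$. If $\rho_k(t)=\Theta(k^{-3/2}e^{-\delta k})$, then $\delta=\zeta_\infty$ and $\sum_kk^{-1/2}<\infty$, which is absurd.
\end{proof}

\section{Counting sets of blobs}\label{s_blob}
Fix a regular time $t_1$, with $\zeta_*,\eta_*,\kappa$ as in Lemma~\ref{sing}, and let $t$ be close to $t_1$. For complex numbers $\psi_1,\psi_2$ and a complex function $g$ of the type, put
\[
 \|g\|=\sup_A|g(A)|e^{-(\zeta_*+\kappa)s-\eta_*w},\qquad\varpi=|\psi_1|+|\psi_2|+\|g\|,
\]
and
\[
 Z=\E\Bigl[e^{\psi_1U+\psi_2M}\sum_{\cS}\prod_{A\in\cS}g(A)\Bigr].
\]
The sum is over all sets $\cS$ of blobs with at most $c_1n$ vertices in total, where $c_1$ is a small constant. The aim of this section is the following lemma.

\begin{lemma}\label{gf}
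For a suitable $c_1$ there are $c_2>0$ and a bounded analytic function $\Lambda(\psi_1,\psi_2,g,t)$ on $\{\varpi<c_2,\ |t-t_1|<c_2\}$, real for real arguments and independent of $n$, such that
\[
 Z=e^{n\Lambda}\bigl(1+O(\varpi+n^{-1/2})\bigr)
\]
uniformly. Moreover,
\begin{equation}\label{lin}
 \Lambda=\mu_1\psi_1+\mu_2\psi_2+\sum_Ab_A(t)g(A)+O(\varpi^2).
\end{equation}
\end{lemma}

\subsection{The basic estimate}
\begin{lemma}\label{basic}
In the Poisson version, for all $n\ge C$ and $r\ge0$,
\[
 \E\sum\prod_{i=1}^re^{(\zeta_*+3\kappa)s_i+\eta_*w_i}\le(Cn)^r,
\]
where the sum is over ordered $r$-tuples of distinct blobs with $\sum_is_i\le cn$.
\end{lemma}
\begin{proof}
Let $\kappa'$ be small. Call the process good at time $\tau$ if the class densities have so far been close enough to their limits that the true rates differ from $\sigma_s,\alpha_j,a,a-\bar a$ by at most $\kappa'$. By \eqref{conc}, outcomes that are not good contribute at most $Cn^r$ to the expectation, if the constant $c$ is small enough.

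Let $F_\tau(A_1,\dots,A_r)$ be the expected number of tuples of the given types at time $\tau$, counted on the good event, where $\sum_is_i\le\kappa'n$. A tuple is created when one member is born, gains a small component, or arises from a merger. These contributions to $\dot F$ are at most
\begin{gather*}
 n(\sigma_{s_i}+\kappa')1_{\{A_i=s_i\be\}}F(\dots,A_{i-1},A_{i+1},\dots),\quad
 \sum_j(\alpha_j+\kappa')(s_i-j)F(\dots,A_i-j\be,\dots),\\
 \frac1{2n}\sum_{A'+A''=A_i}\bigl(\langle A',A''\rangle+\kappa's's''\bigr)F(\dots,A',A'',\dots).
\end{gather*}
A tuple is destroyed when a member is joined in $H$ to a vertex outside the tuple. For member $i$ this happens at a rate that falls short of the loss rate in \eqref{beq} by at most $C\kappa's_i$.

Let $b^+$ solve \eqref{beq} with $\sigma_s,\alpha_j,a$ increased by $\kappa'$. Then $\prod_inb^+_{A_i}e^{C\kappa's_i\tau}$ is a supersolution of this finite linear system, whose off-diagonal coefficients are non-negative. It therefore bounds $F_\tau$, and we may sum over types using Lemma~\ref{sing}.
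\end{proof}

\subsection{Certificates}
For the rest of this section rescale time to $[0,1]$. A \emph{query} $(v,\tau)$ \emph{finds} all steps before time $\tau$ whose offer contains $v$. To \emph{classify} $v$ at time $\tau$, run a breadth-first search from $v$ in the graph present just before $\tau$, taking edges in order of time and making the query $(v',\tau)$ for at most $K$ vertices $v'$. This determines the class of $v$, provided that we know which edge each found step added. So whenever a step with time $\tau'$ is found, we classify its $2d$ vertices at times $\tau'$ and $\min\{\tau',1/2\}$. This also shows whether the step is special. The recursion ends because the times of found steps decrease along each branch. To \emph{process} $v$ is to make the query $(v,1)$ and classify $v$ at time $1/2$.

Let $M_v$ be the number of special steps whose offer begins with $v$. Given a pair $R=(R_1,R_2)$ of sets of vertices, called \emph{roots}, put
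\[
 f(R)=\prod_{v\in R_1}\bigl(e^{\psi_11_{\{v\text{ old}\}}+\psi_2M_v}-1\bigr)\prod_{v\in R_2}\frac{g(A_v)}{s(A_v)}
\]
if the vertices of $R_2$ lie in distinct blobs $A_v$, and $f(R)=0$ otherwise. Write $S$ for the total size of these blobs. Then $Z=\E\sum_Rf(R)1_{\{S\le c_1n\}}$.

Process every vertex of $R_1$, and every vertex in a component of $H$ that meets $R_2$. The \emph{certificate} $\cC$ consists of $R$ and the steps found, with their labels, times and offers. It determines $f(R)$. Its \emph{size} $|\cC|$ is its number of vertices plus its number of steps.

\begin{lemma}\label{tail}
In the Poisson version, for $n\ge C$, small $\varpi$ and all $r,j$,
\[
 \E\sum_{|R_1|+|R_2|=r}|f(R)|\,1_{\{|\cC|=j,\ S\le cn\}}\le\frac{(Cn\varpi)^r}{r!}e^{-cj}.
\]
\end{lemma}
\begin{proof}
Choose $r$ roots, and their kinds, independently and uniformly. This accounts for a factor $(2n)^r/r!$. Let
\[
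 G=\prod_{v\in R_2}s(A_v)^{-1}e^{(\zeta_*+\kappa)s(A_v)+\eta_*w(A_v)}
\]
if the $A_v$ are distinct blobs with $S\le cn$, and let $G=0$ otherwise. Lemma~\ref{basic} gives $\E[G^pe^{\kappa S}]\le C^r$ for some constant $p>1$.

Whatever has been revealed so far, the new steps found by a query at time $\tau$ are dominated by a Poisson process of rate $2dt$ on $[0,\tau]$. Each such step causes at most $4dK$ queries at times no later than its own. The steps arising from one query are thus dominated by a Yule process run backwards for unit time, whose size is geometric. Only $r+S$ vertices are processed, so $\Pr(|\cC|=j,\,S=s,\,G>0)\le C^{r+s}e^{-cj}$. By H\"older's inequality, for $0<\theta\le1-1/p$,
\[
 \E[G;\,|\cC|=j,\,S=s]\le(C^re^{-\kappa s})^{1/p}(C^{r+s}e^{-cj})^\theta.
\]
For small $\theta$ we can sum over $s$ and obtain $\E[G;\,|\cC|=j]\le C^re^{-c'j}$. Finally, $\sum_{v\in R_1}M_v\le|\cC|$, so $|f(R)|\le(C\varpi)^re^{c'|\cC|/2}G$ when $\varpi$ is small.
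\end{proof}

\subsection{The expansion}
\begin{proof}[Proof of Lemma~\ref{gf}]
The exploration sees only the answers to its queries. So a collection of roots and steps is a possible certificate exactly when exploring it on its own finds all its steps. This condition does not involve $n$ or $m$, and it can be checked in each connected part separately. Let $\tau_v$ be the latest time of a query at $v$, or $0$ if there is none. A possible certificate occurs exactly when its steps are present and no other step contains a vertex $v$ before time $\tau_v$.

Write $\nu=n/(n-1)$ and $N(\tau)=|\{v:\tau_v>\tau\}|$. A certificate with $\ell$ steps has probability density $(\nu/n^2)^{d\ell}\Pi^{m-\ell}$, where
\[
 \Pi=\int_0^1\bigl((1-N(\tau)/n)(1-\nu N(\tau)/n)\bigr)^d\dd\tau.
\]
With $D=d(1+\nu)\sum_v\tau_v$ we have
\[
 \Pi^{m-\ell}=e^{-tD}\,(e^{D/n})^\ell\,(\Pi e^{D/n})^{m-\ell}.
\]
Note that $\int N(\tau)^i\dd\tau=\sum_{v_1,\dots,v_i}\min_j\tau_{v_j}$. Hence each of $e^{D/n}$ and $\Pi e^{D/n}$ has the form
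\[
 1+\sum_{i\ge1}n^{-i}\sum_{v_1,\dots,v_i}\phi_i(\tau_{v_1},\dots,\tau_{v_i}),\qquad|\phi_i|\le C^i/i!,
\]
where the $v_j$ range over the vertices of the certificate and $\phi_i$ depends on $n$ only through $\nu$. For $\Pi e^{D/n}$ we have $\phi_1=0$.

Expanding these factors gives a sum over \emph{decorated certificates}. In these, each found step carries a possibly empty list of vertices, and some further steps, called \emph{ghosts}, carry lists of length at least $2$. Form a bipartite multigraph by linking each found step to the entries of its offer, and each found or ghost step to the entries of its list. The weight of a decorated certificate, including $f(R)$, is multiplicative over the components of this multigraph. It equals $n^{-\#\text{links}}$ times a quantity depending on $n$ and $m$ only through $\nu$ and $t$.

Let $\mathrm{wt}(v,\ell)$ be the total weight, integrated over times, of the connected decorated certificates on given sets of $v$ vertices and $\ell$ found or ghost steps whose underlying certificate has size at most $c_1n$. Set
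\[
 P(y_1,y_2)=\sum_{v,\ell}\frac{y_1^vy_2^\ell}{v!\,\ell!}\,n^{v+\ell-1}\,\mathrm{wt}(v,\ell).
\]
By the exponential formula, the total weight of all decorated certificates built from such components is
\begin{equation}\label{tZ}
 \widetilde Z=\sum_{v,\ell}\frac{(n)_v(m)_\ell}{n^{v+\ell}}[y_1^vy_2^\ell]e^{nP}
 =\frac{n!\,m!}{n^{n+m}}[y_1^ny_2^m]e^{n(y_1+y_2+P)}.
\end{equation}

We next bound $P$. Treat $\nu$ and $t$ as complex parameters within a small distance $\kappa'$ of $1$ and $t_1$, and let $|y_1|,|y_2|/t_1\le e^{\kappa'}$. Let $P_j(n)$ be the sum of the suprema of the absolute values of the terms whose underlying certificate has size $j$, disregarding the restriction $j\le c_1n$. A connected multigraph has at least $v+\ell-1$ links. So \emph{$P_j(n)$ is a power series in $1/n$ with non-negative coefficients}, and it suffices to bound it at the smaller value $n'=\lceil j/c_1\rceil$.

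At $n'$ we drop the requirement of connectivity. For a fixed certificate of size $j$, the lists on found steps contribute a factor at most $(e^{Cj/n'})^j$. The ghosts contribute at most $\exp\bigl(Cn'\sum_{i\ge2}(Cj/n')^i/i!\bigr)$. Both factors are at most $e^{Cc_1j}$. In the Poisson version on $n'$ vertices at time $t_1$, the probability that no further step answers a query is at least $\exp(-2dt_1\sum_v\tau_v)$. Also $(n')^v\le e^{Cc_1j}(n')_v$. So the remaining sum is at most $e^{C(c_1+\kappa')j}$ times the expectation in Lemma~\ref{tail} for that process, and
\[
 n'P_j(n')\le e^{C(c_1+\kappa')j}\sum_{r\ge1}\frac{(Cn'\varpi)^r}{r!}e^{-cj}.
\]
Choose $c_1$ and $\kappa'$ small, and then $c_2$ much smaller. We obtain
\begin{equation}\label{Pj}
 P_j(n)\le P_j(n')\le C\varpi e^{-cj/2}\qquad(j\le c_1n).
\end{equation}
The terms containing a positive power of $1/n$ gain a further factor $n'/n$. Let $P^0$ be the sum, over all $j$, of the terms with exactly $v+\ell-1$ links, evaluated at $\nu=1$. It is analytic and independent of $n$. By \eqref{Pj} and Cauchy's estimate in $\nu$, we have $P^0=O(\varpi)$ and $P=P^0+O(\varpi/n)$.

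The sums $Z$ and $\widetilde Z$ have the same terms with $|\cC|\le c_1n$. Their other terms total $O(e^{Cn\varpi-cc_1n/4})$: use Lemma~\ref{tail} for $Z$, and \eqref{Pj} with an extra weight $e^{cj/4}$ for $\widetilde Z$. This is negligible compared with $e^{-Cn\varpi}$ if $c_2$ is small.

It remains to apply the saddle-point method to \eqref{tZ}. The phase
\[
 y_1-1-\log y_1+y_2-t-t\log(y_2/t)+P^0(y_1,y_2)
\]
has a non-degenerate critical point $y^*=(1,t)+O(\varpi)$, analytic in the parameters. Let $\Lambda$ be its value there. On the torus $y_j=y_j^*e^{\mathrm i\vartheta_j}$ the real part of the phase is at most $\operatorname{Re}\Lambda-c|\vartheta|^2$. Indeed, this holds when $P^0=0$, and the perturbation is $O(\varpi)$ in $C^2$ and has zero gradient at $\vartheta=0$. The Gaussian approximation and Stirling's formula now give $\widetilde Z=e^{n\Lambda}(1+O(\varpi+n^{-1/2}))$.

In particular, $\log Z-n\Lambda$ is bounded and analytic in $(\psi_1,\psi_2,g)$. By Cauchy's estimates, the linear part of $\Lambda$ is the limit of that of $Z/n$, and
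\begin{equation}\label{oneblob}
 \E\sum_{\text{blobs }A:\ s\le c_1n}|g(A)|\le Cn\|g\|.
\end{equation}
Dominated convergence gives \eqref{lin}.
\end{proof}

\section{Counting components}\label{s_comp}

\subsection{Joining the blobs}\label{ss_join}
Given $a_1,\dots,a_N>0$, let $X_i\in[0,1]$ be independent, with densities proportional to $e^{-a_ix}$. Set
\[
 Y(x)=\sum_ia_i(1_{\{X_i\le x\}}-x),\qquad Q=\E e^{-\inf Y},\qquad y^2=\sum_ia_i^2.
\]

\begin{lemma}\label{join}
(a) Let $W$ vertices be divided into parts of sizes $w_1,\dots,w_N$. Let $\ell!\,\Gamma_\ell$ be the number of sequences of $\ell$ unordered pairs of these vertices that connect all the parts. For $\theta>0$ and $a_i=\theta Ww_i$,
\[
 \sum_\ell\Gamma_\ell\theta^\ell=\frac{e^{-\theta W/2}Q}{\theta W^2}\prod_i2\sinh(a_i/2).
\]
(b) We always have $1\le Q\le C(1+y^2)$. If $\sum_ia_i^3=o(1+y^2)$, then $Q\sim\Xi(y)$. As $y\to\infty$, $\Xi(y)/y^2$ tends to a positive constant.
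\end{lemma}
\begin{proof}
(a) The left side is $e^{\theta W(W-1)/2}p$, where $p$ is the probability of connectivity when parts $i$ and $j$ are joined independently with probability $1-e^{-\theta w_iw_j}$. Explore from part $1$, spending time $w_i/W$ on part $i$. Each other part $i$ is discovered at an independent exponential time of rate $a_i$, provided that the exploration is still running. Write $\E_0$ for expectation when the $X_i$ are uniform. Then
\[
 p=\Bigl(\prod_{i\ge2}a_i\Bigr)\E_0\bigl[e^{-\sum a_iX_i};\ Y\ge0\bigm|X_1=0\bigr].
\]
Now $\int_0^1Y=\theta W^2/2-\sum a_iX_i$. Regard $Y$ as a function on the circle. Its infimum is almost surely approached just before a unique point $X^*$ among the $X_i$, and $\cA=\int_0^1(Y-\inf Y)$ is invariant under rotation. Thus
\[
 a_1p=e^{-\theta W^2/2}\Bigl(\prod_ia_i\Bigr)\E_0[e^\cA;\,X^*=X_1].
\]
Sum over the choice of the first part, using $\sum a_i=\theta W^2$. The result follows from the change of measure
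\begin{equation}\label{tilt}
 \E_0e^\cA=Q\prod_i\frac{2\sinh(a_i/2)}{a_i}.
\end{equation}

(b) Clearly $Q\ge1$. Under $\E_0$ the point $X^*$ is uniform and independent of $\cA$. So, with $h=1/(2+y^2)$,
\begin{equation}\label{local}
 Q=h^{-1}\E[e^{-\inf Y};\,X^*\le h].
\end{equation}
The $X_i$ are stochastically smaller than uniform variables, and $Y(x)/(1-x)$ is a martingale under $\E_0$. Doob's inequality therefore gives
\[
 \E\sup_{x\le h}e^{-2Y(x)}\le4\E_0e^{-2Y(h)/(1-h)}\le4e^{8hy^2}\le C.
\]
Hence the variable in \eqref{local} has bounded second moment, and $Q\le C(1+y^2)$.

Assume now that $\sum a_i^3=o(1+y^2)$, and pass to a subsequence along which $y\to y_0\in[0,\infty]$. We use the functional central limit theorem for weighted empirical processes~\cite{ShW}. If $y_0<\infty$, then under $\E_0$ the process $Y$ converges to $y_0$ times a Brownian bridge. By Vervaat's theorem~\cite{Ver}, $\cA$ converges in law to $y_0\mathcal B$. The bounded differences inequality bounds all exponential moments of $\cA\le2\sup|Y|$. The product in \eqref{tilt} tends to $e^{y_0^2/24}$, so $Q\to\Xi(y_0)$.

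Let $y_0=\infty$. A calculation of means and covariances shows that $Y(hx)$ converges, on bounded intervals of $x\in\mathbb R$, to a two-sided standard Brownian motion plus $|x|/2$. For $x\le1/2$ we have $\E Y(\pm x)\ge cy^2x$. Symmetrization and Doob's inequality give $\E\sup_{|x'|\le x}|Y(x')-\E Y(x')|^2\le Cy^2x$. Summing over dyadic scales, $Y$ is positive outside $[-Ah,Ah]$ with probability $1-O(1/A)$. So the value and rescaled position of the infimum converge in law, and by \eqref{local}, $Q/y^2$ tends to a universal constant $Q_*>0$. For fixed $y$, taking $N$ equal weights and letting $N\to\infty$ gives $Q\to\Xi(y)$. A diagonal argument now shows that $\Xi(y)/y^2\to Q_*$.
\end{proof}

\subsection{Higher moments}
Fix $r\ge1$. Let $\cN$ be the number of ordered $r$-tuples of distinct components of $G_m$, of sizes $k_1,\dots,k_r$, each containing an old vertex. Write $k=\sum k_i$, $x_i=k_i/n$, $x=k/n$ and $\bx=(x_1,\dots,x_r)$.

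\begin{lemma}\label{moments}
Let $t_1$ be regular. There are analytic functions $\gamma>0$ and $\delta$ near $t_1$, with $\delta(t_1)=\zeta_*$, and an analytic function $I_r(\bx,t)$ near $(0,t_1)$, with the following property. If $t$ is near $t_1$, $\min_ik_i\to\infty$ and $k=o(n)$, then with $\beta=1/(\sqrt{2\pi}\gamma)$,
\begin{equation}\label{mom}
 \E\cN\sim e^{-nI_r(\bx,t)}\prod_{i=1}^rn\gamma k_i^{-5/2}\,\Xi(\beta k_i^{3/2}/n).
\end{equation}
The function $I=I_1$ satisfies $I(x,t)=\delta(t)x+O(x^2)$, and
\begin{equation}\label{Ir}
 I_r(\bx,t)=I(x,t)+\frac{\beta^2}{24}\Bigl(x^3-\sum_ix_i^3\Bigr)+O(x^4).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to a Laplace transform.}
A tuple counted by $\cN$ comes from disjoint sets $\cS_1,\dots,\cS_r$ of blobs with $w\ge1$. Here $\cS_i$ has $k_i$ vertices, $W_i$ of them old, and is connected by $\ell_i$ special edges. Put $W=\sum W_i$, $\ell=\sum\ell_i$ and $T=(U,M,W,\ell)$. Given the non-special steps, this configuration has probability
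\begin{equation}\label{prob}
 (M)_\ell\binom U2^{-M}\binom{U-W}2^{M-\ell}\prod_i\Gamma_{\ell_i}(\cS_i).
\end{equation}
Let $\cR$ be the condition that $|U/n-\mu_1|\le\mu_1/2$, $|M/n-\mu_2|\le\mu_2/2$ and $\ell\le2k$. Tuples violating $\cR$ contribute at most
\[
 Cn^re^{-cn}+r^k\binom nk\binom m{2k}(dx^2)^{2k}\le Cn^re^{-cn}+(Cx)^k
\]
to $\E\cN$. This is negligible, as the right side of \eqref{mom} will be at least $e^{-Ck}$. On $\cR$, the probability \eqref{prob} equals $e^{nF(T/n)+O(x)}\prod_in^{-\ell_i}\Gamma_{\ell_i}(\cS_i)$, where
\[
 F(y)=y_2\log y_2-(y_2-y_4)\log(y_2-y_4)-y_4+y_4\log\frac2{y_1^2}+2(y_2-y_4)\log\Bigl(1-\frac{y_3}{y_1}\Bigr).
\]
Let $\psi^0=\nabla F(\mu_1,\mu_2,0,0)=(0,0,-q\mu_1,\log q)$. For real $\psi$ near $\psi^0$, define
\[
 \cZ(\psi)=\E\sum_{(\cS_i),(\ell_i)}e^{\psi\cdot T}\prod_in^{-\ell_i}\Gamma_{\ell_i}(\cS_i).
\]

\emph{Step 2: the critical point.}
Introduce variables $(\zeta_i,\eta_i,\omega_i)$, and set
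\begin{align*}
 g_i(s,w)&=e^{s\zeta_i+w\eta_i}\,2\sinh\bigl(e^{\psi_4}x_i\omega_iw/2\bigr),\\
 \cE&=\Lambda\Bigl(\psi_1,\psi_2,\sum_ig_i,t\Bigr)-\sum_ix_i\bigl(\zeta_i+(\eta_i-\psi_3)\omega_i\bigr).
\end{align*}
For $(\zeta_i,\eta_i)$ near $(\zeta_*,\eta_*)$, the function $g_i$ depends analytically on all the variables, and $\|g_i\|=O(x_i\omega_i)$. The gradient of $\cE$ in $(\zeta_i,\eta_i,\omega_i)$ is $x_i$ times an analytic function. By \eqref{lin}, at $\bx=0$ and $\psi=\psi^0$ this function is the gradient of
\[
 \cE_0(\zeta,\eta,\omega)=q\omega B_\eta(\zeta,\eta)-\zeta-(\eta+q\mu_1)\omega.
\]
By \eqref{crit}, when $t=t_1$ the function $\cE_0$ has a critical point at $(\zeta_*,\eta_*,\omega_0)$, where $\omega_0=1/(qB_{\zeta\eta})=B_{\eta\eta}/B_{\zeta\eta}\in(0,1)$. The Hessian there is
\[
 \begin{pmatrix}\Sigma_{11}&\Sigma_{12}&1/\omega_0\\ \Sigma_{12}&\Sigma_{22}&0\\ 1/\omega_0&0&0\end{pmatrix},
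 \qquad\Sigma=q\omega_0\nabla^2B_\eta\ \text{ positive definite}.
\]
It is non-singular, so the critical point extends analytically to nearby $t$. Call it $(\delta,\eta_0,\omega_0)$; the critical value is $-\delta$. Evaluating at this point, define
\[
 \beta^2=(q\omega_0)^3B_{\eta\eta\eta},\qquad\gamma=1/(\sqrt{2\pi}\beta).
\]
The implicit function theorem also gives a critical point $(\hat\zeta_i,\hat\eta_i,\hat\omega_i)_{i\le r}$ of $\cE$, analytic in $(\bx,\psi,t)$. Let $\hat\cE(\psi)$ be the critical value. At $\bx=0$ it equals $\Lambda(\psi_1,\psi_2,0,t)$.

Next consider the equation $\psi=\nabla F(\nabla\hat\cE(\psi))$. At $\bx=0$ the first two coordinates of the right side vanish, and the last two depend only on $\psi_1,\psi_2$. Its Jacobian is thus nilpotent, and there is an analytic solution $\psi^*=\psi^0+O(x)$. Put $T^*=n\nabla\hat\cE(\psi^*)$ and
\[
 -I_r=\hat\cE(\psi^*)+F(T^*/n)-\psi^*\cdot T^*/n.
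\]
This is a critical value of $\cE+F(y)-\psi\cdot y$ in all the variables $\zeta_i,\eta_i,\omega_i,\psi,y$. Its derivatives with respect to parameters may therefore be computed with those variables held fixed. In particular, $I_r=\delta x+O(x^2)$.

To prove \eqref{Ir}, replace $2\sinh(\,\cdot\,/2)$ in $g_i$ by $2\phi^{-1}\sinh(\phi\,\cdot\,/2)$, where $0\le\phi\le1$. At $\phi=0$, taking every triple equal to the solution for $r=1$ and $x=\sum x_i$ solves the equations, so $I_r=I_1$. By \eqref{lin}, $\partial_\phi I_r=-\phi\beta^2\sum x_i^3/12+O(x^4)$. Integrating over $\phi$, for $r$ and for $1$, gives \eqref{Ir}.

\emph{Step 3: evaluating the transform.}
We claim that if $\psi-\psi^0\to0$, then
\begin{equation}\label{cZ}
 \cZ(\psi)\sim e^{n\hat\cE(\psi)}\prod_in\gamma k_i^{-5/2}\,\Xi(\beta k_i^{3/2}/n).
\end{equation}
Sum over the $\ell_i$ using Lemma~\ref{join}(a), with $\theta=e^{\psi_4}/n$. Each $\cS_i$ produces a factor $Q_i$. Let $\cZ^\circ$ be the sum with these factors omitted. By Cauchy's formula and Lemma~\ref{gf}, the part of $\cZ^\circ$ with given values $W_i=k_i\omega_i$ is
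\begin{equation}\label{cauchy}
 \prod_i\frac{e^{-\theta W_i/2}}{(2\pi)^2\theta W_i^2}\int(1+o(1))\,e^{n\cE}\dd\vartheta_1\cdots\mathrm d\vartheta_r,
\end{equation}
where $\vartheta_i\in[-\pi,\pi]^2$ is the imaginary part of $(\zeta_i,\eta_i)$. We take the real part to be $(\hat\zeta_i-h(\omega_i-\hat\omega_i),\hat\eta_i)$, with $h>0$ a small constant.

Uniformly for $\omega_i\in(0,1]$, the Hessian of $\cE$ has diagonal blocks $x_i(\nabla^2\cE_0+o(1))$ and off-diagonal blocks $O(x_ix_j)$. Now $\cE_0$ is linear in $\omega$, and $\partial_\omega\partial_\zeta\cE_0\ge c$. So Taylor's theorem gives $\cE\le\hat\cE-c\sum x_i(\omega_i-\hat\omega_i)^2$ at $\vartheta=0$.

As $\vartheta$ moves away from $0$, the real part of $\sum_Ab_Ag_i(A)$ drops by at least $cx_i\omega_i|\vartheta_i|^2$, because the types with $s\ge w>K$ generate $\mathbb Z^2$. The real part of the remainder in \eqref{lin} is even in $\vartheta$. Since $g_i$ and its $\vartheta$-derivatives have norm $O(x_i\omega_i)$, it changes by only $o(\sum x_i\omega_i|\vartheta_i|^2)$. Altogether,
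\[
 |e^{n\cE}|\le e^{n\hat\cE}\exp\Bigl(-c\sum_i\bigl((W_i-k_i\hat\omega_i)^2/k_i+W_i|\vartheta_i|^2\bigr)\Bigr).
\]
By dominated convergence, when we sum \eqref{cauchy} over the $W_i$ only the range $W_i=k_i\hat\omega_i+O(\sqrt{k_i})$, $\vartheta_i=O(k_i^{-1/2})$ matters. There we may replace $\cE$ by its quadratic Taylor polynomial and ignore the off-diagonal blocks. For each $i$ the Gaussian integral gives
\[
 \frac n{q\omega_0^2k_i^2}\cdot\frac{\omega_0}{\sqrt{2\pi k_i\Sigma_{22}}}=n\gamma k_i^{-5/2}.
\]
Thus $\cZ^\circ\sim e^{n\hat\cE}\prod_in\gamma k_i^{-5/2}$.

To restore the $Q_i$, normalize the terms of $\cZ^\circ$ to a probability measure. We have just seen that $W_i/k_i\pto\omega_0$ under this measure. Let $W_i^{(p)}=\sum_{A\in\cS_i}w^p$. Inserting a product of such sums in \eqref{cauchy} amounts to differentiating $Z$ in directions $w^pg_i$, which have norm $O(x_i\omega_i)$. Recall that $\log Z-n\Lambda$ is bounded and analytic. So each inserted sum multiplies the integrand by $O(k_i)$, and in the range that matters by $(1+o(1))k_iq\omega_0\,\partial_\eta^{p+1}B$. Terms with higher derivatives of $\log Z$ are of smaller order. Therefore $W_i^{(p)}/k_i$ converges to $q\omega_0\,\partial_\eta^{p+1}B$, together with all its moments.

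In the notation of Lemma~\ref{join}, the weights of $\cS_i$ thus satisfy
\[
 y^2=(\theta W_i)^2W_i^{(2)}=(1+\op(1))\beta^2k_i^3/n^2,\qquad\sum_ja_j^3=\Op(x_iy^2).
\]
By part (b) of that lemma, $Q_i/\Xi(\beta k_i^{3/2}/n)$ tends to $1$ in probability and is at most $C(1+W_i^{(2)}/k_i)$. This proves \eqref{cZ}.

\emph{Step 4: removing the tilt.}
Since \eqref{cZ} holds along every sequence with $\psi-\psi^0\to0$, it holds up to a factor $2$ for all $\psi$ within a fixed distance of $\psi^0$. Normalize the terms of $\cZ(\psi^*)$ to a probability measure $\Pr^*$. The second derivatives of $\hat\cE$ in $\psi_3,\psi_4$ are $O(x)$. So, with $n_1=n_2=n$ and $n_3=n_4=k$,
\[
 \E^*e^{\upsilon(T_j-T_j^*)}\le4e^{Cn_j\upsilon^2}\qquad(|\upsilon|\le c).
\]
Now $T_j^*/n-\mu_j\to0$ for $j=1,2$, and $T_4^*/k=B_\eta/B_{\zeta\eta}+o(1)\le1+o(1)$. Hence $\Pr^*(\cR)\to1$. Put $D=\sum_j(T_j-T_j^*)^2/n_j$. On $\cR$ we have $T_j-T_j^*=O(n_j)$, so Chernoff's bound gives $\Pr^*(D>\upsilon,\,\cR)\le Ce^{-c\upsilon}$ for all $\upsilon$. Also on $\cR$, the second derivatives of $F$ in $(y_1,y_2)$ are $O(x)$, and so
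\[
 nF(T/n)=nF(T^*/n)+\psi^*\cdot(T-T^*)+O(\sqrt x\,D).
\]
As $x\to0$, Step 1 gives $\E\cN\sim e^{nF(T^*/n)-\psi^*\cdot T^*}\cZ(\psi^*)$. With \eqref{cZ}, this is \eqref{mom}.
\end{proof}

As in Step 4, \eqref{mom} holds up to a factor $2$ whenever $\min k_i\ge C$ and $k\le cn$.

\subsection{Proof of Theorem~\ref{main}}
Let $t_*$ be as in Lemma~\ref{regular}, and cover $\cI$ by finitely many of the neighbourhoods in Lemma~\ref{moments}. A large component with no old vertex is a single blob with $w=0$. By \eqref{oneblob}, the expected number of these of size $k\le cn$ is at most
\begin{equation}\label{young}
 Cne^{-(\delta(t)+\kappa/2)k}.
\end{equation}
This is negligible compared with \eqref{mom} for $r=1$. So for $k\to\infty$ with $k=o(n)$,
\[
 \E N_k\sim n\gamma k^{-3/2}\,\Xi(\beta k^{3/2}/n)\,e^{-nI(k/n,t)}.
\]
Letting $n$ grow very fast compared with $k$, and using \eqref{lln}, gives the asymptotic formula in (i). With $\Phi=x\delta-I$ we then obtain \eqref{formula}; bounded $k$ is covered by \eqref{lln}. The factor $2$ statement follows as before. These formulae determine $\gamma$, $\delta$ and $I$, so the local definitions agree with one another and with Theorem~\ref{RW}.

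Clearly $\delta\ge0$. Suppose that $\delta(t)=0$, and consider the solution of \eqref{char} with $z=z_*(t)$ and $h=0$. By \eqref{full}, $\zeta(\tau)\le\delta(\tau)$ for $\tau$ near $t$, with equality at $t$. Since $\delta$ has a minimum at $t$, we get $\zeta(t)=\dot\zeta(t)=0$, and so $u(t)=\rho_>(t)$. By uniqueness of solutions, $z_*(t)=0$. Thus $t$ is the first zero of $\zeta'$ for $z=0$. At most one time has this property, and $\delta(\tc)=0$, so $t=\tc$. This completes (i), and shows that $\delta=\Theta(\eps^2)$ on $\cI$.

Since $\E N_k\le n$, we have $I(x,t)\ge0$ for small $x>0$. For $t$ slightly above $\tc$, \eqref{lln} forces $I(\rho(t),t)=0$. So the analytic function $I(x,t)/x$ has a double zero along $x=\bar\rho(t)$, first for $t>\tc$ and then, by continuation, for all $t$ near $\tc$. This gives \eqref{factor}, and setting $x=0$ gives $J(0,\tc)$. Thus (iii) holds.

We record three consequences. First, by \eqref{factor} and \eqref{Ir}, if $\min k_i\to\infty$, $k=o(n^{2/3})$ and $|\eps|k^2=o(n)$, then
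\begin{equation}\label{indep}
 \E\cN\sim\prod_in\rho_{k_i}(t)/k_i.
\end{equation}
Second, for $k\le n^{2/3}$ we have $n\Phi=O(1+\sqrt{\delta k})$, so
\begin{equation}\label{low}
 \E N_k/k\le Cnk^{-5/2}e^{-\delta k/2}.
\end{equation}
Third, there are constants $c_3,\eps_1>0$, with $\rho(\tc+\eps_1)\le c_3/2$, such that for $|\eps|\le\eps_1$ and $n^{2/3}\le k\le c_3n$,
\begin{equation}\label{high}
 \E N_k/k\le Ck^{1/2}n^{-1}\exp\bigl(-ck(k/n-\bar\rho(t))^2\bigr).
\end{equation}
For $|\eps|>\eps_1$ we have instead $\E N_k\le Ce^{-ck}$ for $n^{2/3}\le k\le cn$. The sum of \eqref{high} over $k$ is comparable to
\[
 \int_1^{c_3n^{1/3}}y^{1/2}e^{-cy(y-\bar\rho n^{1/3})^2}\dd y=O(1).
\]
So in all cases the expected number of components larger than $n^{2/3}$ is $O(1)$.

To prove (iv), pass to a subsequence. If $k_1$ is constant, then $\lambda=\Theta(n)$, and the claim follows from \eqref{lln} by truncating the sum. Suppose that $k_1\to\infty$. Since $\lambda\le Cnk_1^{-3/2}e^{-\delta k_1}$, we have $y=nk_1^{-3/2}\to\infty$ and $\delta k_1\le\log y+O(1)$. Hence $|\eps|k_1^2/n=O(\sqrt{\log y}/y)\to0$. Fix $A\ge4$. By \eqref{indep} with $r=1,2$, \eqref{young} and Chebyshev's inequality, the claim holds with $\min\{k_2,Ak_1\}$ in place of $k_2$. If $k_2>Ak_1$, then $\lambda\ge cye^{-2\delta k_1}$. By \eqref{low}, the sizes above $Ak_1$ then contribute $O(A^{-3/2}\lambda)+O(1)$, both to $\lambda$ and to the expected count. Let $A\to\infty$. \qed

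\section{The largest component}
When $|\eps|\le\eps_1$, \eqref{conc} applied to boundedly many sizes gives
\begin{equation}\label{huge}
 \Pr(L_1>c_3n)\le Ce^{-cn}.
\end{equation}
Suppose also that $|\eps|^3n\to\infty$. If $\eps<0$, the sum of \eqref{high} over all $k$ is $o(1)$. If $\eps>0$, its sum over $|k-\rho(t)n|>A\sqrt{n/\eps}$ tends to $0$ as $n\to\infty$ and then $A\to\infty$.

\begin{proof}[Proof of Theorem~\ref{giant}]
If $\eps$ is bounded away from $0$, the first statement follows from this observation and \eqref{lln}. So assume that $\eps\to0$. For $k=\rho(t)n+O(\sqrt V)$, Theorem~\ref{main} and Lemma~\ref{join}(b) give
\[
 \E N_k/k\sim C_0(2\pi V)^{-1/2}\exp\bigl(-(k-\rho(t)n)^2/(2V)\bigr),
\]
where the constant $C_0$ depends only on the rule. Let $X$ count the components with sizes in $[0.9\rho(t)n,c_3n]$. By \eqref{high} and dominated convergence, $\E X\to C_0$.

Let $k,k'$ lie in this interval, and put $x=(k+k')/n\ge1.8\rho(t)$. If $c_3$ was chosen small enough, \eqref{Ir} and \eqref{factor} give $I_2\ge I(x,t)-O(x^4)\ge cx^3$. So the expected number of pairs of components with these sizes, each containing an old vertex, is at most
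\[
 C(kk')^{1/2}n^{-2}\exp\bigl(-c(k+k')^3/n^2\bigr).
\]
The sum of this over $k'$ is $o(k^{1/2}/n)$, and its sum over both $k$ and $k'$ is $o(1)$. By \eqref{young} and \eqref{huge}, the probability that some component is larger than $c_3n$, or is larger than $n^{2/3}$ and has no old vertex, is $O(n^{-10})$. It follows that $\Pr(L_1=k)\sim\E N_k/k$ for $k=\rho(t)n+O(\sqrt V)$, that $X\le1$ whp, and that $\Pr(X=1)\to C_0$.

If $\eps\to0$ slowly enough, then \eqref{lln} shows that $X\ge1$ whp. Hence $C_0=1$, and both statements follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
The sequence $\lambda_k$ decreases from $\Theta(n)$ to $0$, and $\lambda_{k+1}/\lambda_k\ge c$. By monotonicity we may therefore assume that $\lambda_k$ converges to a positive constant. As $\lambda_{\lceil1/\delta\rceil}=\Theta(|\eps|^3n)\to\infty$, we have $\delta k\to\infty$, and Theorem~\ref{main}(i) gives
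\begin{equation}\label{lambda}
 \lambda_k\sim\frac{n\gamma}{1-e^{-\delta}}\,k^{-5/2}e^{-\delta k}.
\end{equation}
Thus $\delta k\sim\log(|\eps|^3n)$. In particular, $k=o(n^{2/3})$ and $|\eps|k^2=o(n)$.

By \eqref{indep}, the number of components with an old vertex and with size in $[k,4k]$ has $r$th factorial moment $\lambda_k^r+o(1)$ for every $r$. It is therefore asymptotically Poisson. By \eqref{young}, whp no other component has size in this range. By \eqref{low}, the expected number of components with size in $[4k,n^{2/3}]$ is
\[
 O(nk^{-3/2}e^{-2\delta k})\le(|\eps|^3n)^{-1+o(1)}\to0.
\]
Whp the number of components larger than $n^{2/3}$ is $0$ if $\eps<0$, and $1$ if $\eps>0$. For $\eps\to0$ this follows from \eqref{high}, \eqref{huge} and the preceding proof. For $\eps$ bounded away from $0$ it follows from \eqref{lln}, since there is whp no component with size in $[n^{2/3},cn]$. This proves the first statement.

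For the second, substitute the stated threshold for $\delta k$ in \eqref{lambda} to get $\lambda_k\to e^{-x}$. Rounding has no effect, since $\delta\to0$.
\end{proof}

\end{document}
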